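\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\fh{\mathfrak{h}}
\def\fv{\mathfrak{v}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\heis{\mathbb{H}}
\def\one{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[The sharp range of Strichartz estimates on $H$-type groups]{The sharp range of mixed-norm Strichartz estimates\\ in Heisenberg and $H$-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

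\begin{document}

\begin{abstract}
We determine all exponents $p,q,r\in[1,\infty]$ for which the Schr\"odinger flow of the sub-Laplacian on an $H$-type group satisfies a Strichartz estimate in $L^r_\fv L^q_tL^p_\fh$, where $\fh$ and $\fv$ are the horizontal and vertical layers. The range is a convex polytope with at most four vertices removed. It is strictly larger than the range of Barilari and Flynn: it contains exponents $p<2$ and, when $\dim\fv\ge2$, exponents $p>q$. On the Heisenberg group it contains the endpoint $L^2\to L^\infty_\fv L^2_tL^2_\fh$, previously known for radial data.

The proofs use the almost orthogonality of the spectral projectors of different twisted Laplacians, and sharp estimates on dyadic shells in the horizontal variable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For the Schr\"odinger equation on $\R^n$ one knows exactly which Strichartz estimates are true. For data with frequencies of size one, the bound
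\[
\|e^{it\Delta}u_0\|_{L^q_tL^p_x}\le C\|u_0\|_{L^2}
\]
holds if and only if $p,q\ge2$, $\frac2q+\frac np\le\frac n2$ and $(n,p,q)\ne(2,\infty,2)$; see \cite{KT98,MS98}. The positive part of this statement comes from the decay of solutions in time.

No such decay is available on the Heisenberg group $\heis^d$, where Bahouri, G\'erard and Xu \cite{BGX00} found solutions that are rigidly transported along the center. Bahouri, Barilari and Gallagher \cite{BBG21} showed that, for radial data, Strichartz estimates survive if the norm in the central variable is taken last. Barilari and Flynn \cite{BF25} dropped the symmetry assumption and treated all $H$-type groups.

Let $G$ be such a group, with Lie algebra $\fh\oplus\fv$, where $\dim\fh=2d$ and $\dim\fv=m$. Let $Q=2d+2m$ and $\cL=-\Delta_H$. The solution of
\begin{equation}\label{eq:sch}
\begin{cases}
i\partial_tu-\Delta_Hu=0\\
u|_{t=0}=u_0
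\end{cases}
\end{equation}
is $u=e^{it\cL}u_0$. We measure it in $X^{p,q,r}:=L^r_\fv L^q_tL^p_\fh$. Scaling leads to the two estimates
\begin{align}
\|e^{it\cL}u_0\|_{X^{p,q,r}}&\le C\|u_0\|_{\dot B^\sigma_{2,1}},\tag{B}\label{B}\\
\|e^{it\cL}u_0\|_{X^{p,q,r}}&\le C\|u_0\|_{\dot H^\sigma},\tag{S}\label{S}
\end{align}
where
\[
\sigma=\sigma(p,q,r):=\frac Q2-\frac2q-\frac{2d}p-\frac{2m}r .
\]
The first is equivalent to the estimate for frequencies of size one, and it follows from the second. Put $r_0=\frac{2(m+1)}{m-1}$, so that $r_0=\infty$ if $m=1$. In \cite[Theorems 1.1 and 1.3]{BF25}, \eqref{B} is proved for
\begin{equation}\label{eq:BF}
2\le p\le\min\{q,r\},\qquad r\ge r_0,\qquad (m,p)\ne(1,2),
\end{equation}
and the estimate with data in $H^\sigma$ is proved if moreover $q<\infty$. Here we find the exact range.

\subsection{The Heisenberg group}

\begin{theorem}\label{t:heis}
Let $G=\heis^d$ and $p,q,r\in[1,\infty]$. Then \eqref{B} holds if and only if
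\[
r=\infty,\qquad p\le q,\qquad \frac1q+\frac{2d}p\le\frac{2d+1}2,\qquad (p,q)\ne\Big(\frac{4d}{2d+1},\infty\Big).
\]
The estimate \eqref{S} holds if and only if $r=\infty$ and either
\[
2\le p\le q,\quad p<\infty,\qquad\text{or}\qquad p<2,\quad q<\infty,\quad \frac1q+\frac{2d}p<\frac{2d+1}2 .
\]
At $p=q=2$ one has, for every $u_0\in L^2(\heis^d)$,
\begin{equation}\label{eq:end}
\|e^{it\cL}u_0\|_{L^\infty_\fv L^2_tL^2_\fh}\le\sqrt{2\pi}\,\|u_0\|_{L^2}.
\end{equation}
\end{theorem}

The case $p=2$ was left open in \cite{BF25}. The remarks following \cite[Theorem 1]{BBG21} ask whether the constraint $p\ge2$ can be relaxed, and point to the exponent $\frac{4d}{2d+1}$, which comes from an example of M\"uller \cite{Mu90}. Theorem \ref{t:heis} shows that, for Strichartz estimates, this is the exact threshold.

\subsection{$H$-type groups}
Let $\cA$ be the set of $(p,q,r)\in[1,\infty]^3$ such that $q\ge2$, $r\ge r_0$, $p\le r$ and
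\begin{align}
\frac1q+\frac{m+1}r&\le\frac{m-1}2+\frac1p,\label{a}\\
\frac1q+\frac mr&\le\frac{m-1}4+\frac{m+1}{2p},\label{b}\\
\frac1q+\frac{m+1}r+\frac{2d}p&\le\frac{2d+m}2.\label{c}
\end{align}
In the reciprocal exponents this is a convex polytope. Let $\cE\subset\cA$ consist of the following vertices:
\begin{itemize}
\item those with $p<2$, that is, the triples with $p<2$, $q\in\{2,\infty\}$, $r\in\{r_0,\infty\}$ and equality in \eqref{c};
\item the triple $(\infty,2,\infty)$, if $m=3$.
\end{itemize}

\begin{theorem}\label{t:main}
Let $G$ be an $H$-type group and $p,q,r\in[1,\infty]$. Then \eqref{B} holds if and only if $(p,q,r)\in\cA\setminus\cE$. For every other triple the estimate fails even with $\|u_0\|_{H^s}$ on the right, whatever $s$ is.
\end{theorem}

\begin{theorem}\label{t:sob}
Let $(p,q,r)\in\cA\setminus\cE$.
\begin{enumerate}
\item If $2\le p<\infty$, then \eqref{S} holds.
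\item If $p=\infty$, then \eqref{S} holds if and only if $\max\{2,\frac4{m-1}\}<q<\infty$.
\item If $p<2$, then \eqref{S} holds provided that \eqref{c} is strict and that $2<q<\infty$ or $r_0<r<\infty$. When $r=\infty$ this condition is also necessary.
\end{enumerate}
\end{theorem}

Apart from the constant in \eqref{eq:end}, Theorem \ref{t:heis} is the case $m=1$ of these two statements. Source terms can be added in the usual way (Appendix \ref{s:inh}).

\begin{remark}
On $\cA$, condition \eqref{c} and $q\ge2$ give $\sigma\ge(m-1)(\frac12-\frac1r)\ge0$. Hence \eqref{S} implies the estimate with data in $H^\sigma$, and \eqref{eq:end} is the only estimate of the family with $\sigma=0$.
\end{remark}

\begin{remark}
The theorems settle \eqref{B} in all cases, and \eqref{S} whenever $p\ge2$ or $r=\infty$. We do not decide whether \eqref{B} improves to \eqref{S} on one part of the boundary: $m\ge2$, $p<2$, $r<\infty$, with equality in \eqref{c} or with $(q,r)=(\infty,r_0)$.
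\end{remark}

\subsection{On the wave equation}
The proof of \eqref{eq:end} also gives
\begin{equation}\label{eq:wave}
\|e^{it\sqrt{\cL}}u_0\|_{L^\infty_\fv L^2_tL^2_\fh}\le2\sqrt\pi\,\|u_0\|_{\dot H^{1/2}(\heis^d)} .
\end{equation}
We do not study the full range for the wave equation.

\subsection{Link with the spectral projectors}
Let $f^\lambda$ be the Fourier transform of $f$ in the central variable. Let $\Lambda_k^\lambda$ be the projector onto the $k$-th eigenspace of the twisted Laplacian with parameter $\lambda$. In \cite{BF25} the norms of these projectors are summed over $k$, which for $(m,p)=(1,2)$ produces the harmonic series. The next bound replaces that series by the Hilbert matrix.

\begin{proposition}\label{p:overlap}
On $\heis^d$, for all $k,k'\in\N$ and $\lambda,\lambda'\ne0$,
\[
\|\Lambda_k^\lambda\Lambda_{k'}^{\lambda'}\|_{L^2\to L^2}\le\frac{2\sqrt{|\lambda\lambda'|}}{|\lambda|+|\lambda'|}.
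\]
\end{proposition}

The other new exponents come from the fact that $X^{p,q,r}$ is not invariant under left translations. A solution living at horizontal distance $A$ from the origin is sheared over a vertical distance $A$, so that central frequencies more than $1/A$ apart do not interact. We are thus led to data whose central frequency lies in a small ball. Fix a real $\chi\in C_c^\infty((\frac18,8))$ equal to $1$ on $[\frac14,4]$, and set
\[
Tf:=e^{it\cL}\chi(\cL)f,\qquad \gamma(q,r):=\frac m2-\frac1q-\frac{m+1}r .
\]

\begin{proposition}\label{p:ball}
Let $q\ge2$, $r\ge r_0$ and $A\ge1$. If $f^\lambda$ vanishes for $\lambda$ outside a ball of radius $1/A$, then
\[
\|Tf\|_{X^{2,q,r}}\le CA^{-\gamma(q,r)}\|f\|_{L^2}.
\]
\end{proposition}

This yields the decay $A^{-\gamma(q,r)}$ on the shell $|x|\sim A$. H\"older's inequality turns the decay into estimates with $p<2$. Interpolation against bounds that grow with $A$ turns it into estimates with $p>q$.

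\subsection{Link with the literature}
The restriction theorem for $\heis^d$ is due to M\"uller \cite{Mu90}, and was extended to larger centers in \cite{LW11,CC13}. The radial case of \eqref{eq:end} is proved in \cite{BBG21} by an almost orthogonality argument inspired by \cite{Mu90}. Inequalities for special functions close to the one behind Proposition \ref{p:overlap} appear in \cite{KKT18} and, in quantum optics, in \cite{CJ20}.

For $m\ge2$ the flow decays like $|t|^{-(m-1)/2}$, which gives estimates in $L^q_tL^p(G)$; see del Hierro \cite{DH05}, Song and Tan \cite{ST26}, and Hirayama and Oka \cite{HO25}. By Minkowski's inequality these yield triples with $q\le p=r$. However, $\cA$ has the vertex
\[
(p,q,r)=\Big(\frac{2(m^2+1)}{m^2-2m+3},\ 2,\ \frac{2(m^2+1)}{(m-1)^2}\Big),
\]
which is $(\frac{10}3,2,5)$ for $m=3$. Neither this vertex nor any triple with $p<2$ can be reached from those triples and \eqref{eq:BF} by interpolation and Bernstein's inequality. Related estimates for Grushin operators are in \cite{BL26}.

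\subsection{Plan of the paper}
Sections \ref{s:prel} and \ref{s:fourier} fix the notation. Section \ref{s:heis} proves Proposition \ref{p:overlap}, \eqref{eq:end} and \eqref{eq:wave}. Section \ref{s:ball} proves Proposition \ref{p:ball} and the decay on shells, and Section \ref{s:disp} proves the bounds that grow with $A$. Theorem \ref{t:main} is proved in Sections \ref{s:suff} and \ref{s:nec}, and Theorem \ref{t:sob} in Section \ref{s:sob}. The appendices contain two technical lemmas and the inhomogeneous estimates.

\section{Preliminaries}\label{s:prel}

We identify $G$ with $\fh\times\fv=\R^{2d}\times\R^m$, with the law
\[
(x,z)(x',z')=(x+x',\,z+z'+\tfrac12[x,x']).
\]
Here $\lambda\cdot[x,y]=x\cdot J_\lambda y$, where $J_\lambda$ is skew-symmetric and $J_\lambda^2=-|\lambda|^2I$. For $y\ne0$ the map $\lambda\mapsto J_\lambda y/|y|$ is an isometric embedding. Taking adjoints:
\begin{equation}\label{eq:sub}
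h\mapsto[y,h]/|y|\ \text{ is an orthogonal projection followed by an isometry onto }\R^m .
\end{equation}
This map vanishes at $y$, so $m\le2d-1$. We write
\[
\kappa=\frac{m-1}2\le d-1,\qquad \nu_k=2k+d,\qquad \jb x=(1+|x|^2)^{1/2},
\]
and $z=(z_1,z')$, $\lambda=(\lambda_1,\lambda')$ in $\R\times\R^{m-1}$ when coordinates are needed. Implicit constants depend only on $G$, the exponents and fixed cutoffs.

Let $\Xi_j=\chi_0(4^{-j}\cL)$, $j\in\Z$, be a smooth dyadic partition of unity with $\chi_0$ supported in $[\frac14,4]$. Then
\[
\|f\|_{\dot B^s_{2,1}}=\sum_j2^{js}\|\Xi_jf\|_2,\qquad \|f\|_{\dot H^s}^2=\|\cL^{s/2}f\|_2^2\sim\sum_j4^{js}\|\Xi_jf\|_2^2 .
\]
It suffices to consider data whose $\cL$-spectrum is a compact subset of $(0,\infty)$. By the dilations $(t,x,z)\mapsto(4^jt,2^jx,4^jz)$ and the triangle inequality, \eqref{B} is equivalent to the boundedness of $T:L^2(G)\to X^{p,q,r}$.

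We use the following known results.
\begin{itemize}
\item If $\psi\in C_c^\infty((0,\infty))$, then $\psi(\cL)f=f*\phi$ with $\phi$ a Schwartz function \cite{Hu84}.
\item The interpolation theorems of Riesz--Thorin and Stein hold for mixed norms \cite{BP61}.
\item The Stein--Tomas inequality $\|\widehat{g\,d\omega}\|_{L^{r_0}(\R^m)}\lesssim\|g\|_{L^2(\mathbb S^{m-1})}$ holds \cite{St93}. It is trivial for $m=1$.
\item For smooth $\psi$ on $\mathbb S^{m-1}$, stationary phase \cite{St93} gives
\begin{equation}\label{eq:sp}
\int e^{i\zeta\cdot\omega}\psi(\omega)\,d\omega=\sum_\pm e^{\pm i|\zeta|}a_\pm(\zeta),\qquad|(\zeta\cdot\nabla)^ja_\pm(\zeta)|\lesssim_j\jb\zeta^{-\kappa}.
\end{equation}
\item Let $\kappa>0$. If $U(t)$ is uniformly bounded on $L^2$ and $\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim\jb{t-t'}^{-\kappa}$, then $U:L^2\to L^q_tL^p$ is bounded for $p,q\ge2$ with $\frac1q+\frac\kappa p\le\frac\kappa2$ and $(q,p,\kappa)\ne(2,\infty,1)$ \cite[Theorem 1.2]{KT98}.
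\end{itemize}

\section{Fourier analysis in the center}\label{s:fourier}

Let $f^\lambda(x)=\int f(x,z)e^{-i\lambda\cdot z}dz$. Then $(\cL f)^\lambda=\cL^\lambda f^\lambda$, where
\[
\cL^\lambda=-\Delta_x+\tfrac14|\lambda|^2|x|^2+i(J_\lambda x)\cdot\nabla_x .
\]
This operator has eigenvalues $\nu_k|\lambda|$, $k\in\N$. The corresponding projectors have kernels
\begin{equation}\label{eq:proj}
\Lambda_k^\lambda(x,y)=\Big(\frac{|\lambda|}{2\pi}\Big)^d\varphi_k\big(\tfrac12|\lambda||x-y|^2\big)e^{\frac i2\lambda\cdot[x,y]},\qquad\varphi_k(s)=L_k^{d-1}(s)e^{-s/2},
\end{equation}
where $L_k^\alpha$ is the Laguerre polynomial \cite{Th93,BF25}. Therefore
\begin{equation}\label{eq:T}
Tf(t,\cdot,z)=(2\pi)^{-m}\sum_k\int_{\R^m}e^{i(\lambda\cdot z+t\nu_k|\lambda|)}\chi(\nu_k|\lambda|)\,\Lambda_k^\lambda f^\lambda\,d\lambda .
\end{equation}
The Fourier transform of $Tf$ in $(t,z)$ is supported in a fixed compact set. So Young's inequality in $(t,z)$ allows us to increase $q$ and $r$ in any bound for $T$. We refer to this as Bernstein's inequality.

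\begin{lemma}\label{l:single}
Let $\nu>0$, $q\ge2$, $r\ge r_0$, and let $H$ be $\mathbb C$ or $L^2(\fh)$. For $g\in L^2(\R^m;H)$,
\[
\Big\|\int e^{i(\lambda\cdot z+t\nu|\lambda|)}\chi(\nu|\lambda|)g(\lambda)\,d\lambda\Big\|_{L^r_zL^q_t(H)}\lesssim\nu^{-m(\frac12-\frac1r)}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
By scaling we take $\nu=1$, by Minkowski's inequality $H=\mathbb C$, and by Bernstein's inequality $(q,r)=(2,r_0)$. Pass to polar coordinates $\lambda=\mu\omega$ and use Plancherel's theorem in $t$. Then exchange $L^{r_0}_z$ and $L^2_\mu$ by Minkowski's inequality, and apply the Stein--Tomas inequality for each $\mu$.
\end{proof}

The following is a variant of the estimates in \cite{CC13,BF25}.

\begin{corollary}\label{c:rev}
If $m\ge2$, $p,q\ge2$ and $r\ge r_0$, then $\|Tf\|_{L^p_\fh L^r_\fv L^q_t}\lesssim\|f\|_2$.
\end{corollary}

\begin{proof}
If $\nu_k|\lambda|\le8$, then $\|\Lambda_k^\lambda\|_{L^2\to L^\infty}^2=\Lambda_k^\lambda(x,x)\lesssim|\lambda|^d\nu_k^{d-1}\lesssim1$. Hence $\|\Lambda_k^\lambda\|_{L^2\to L^p}\lesssim1$. Apply Lemma \ref{l:single} for each $x$ and $k$, and then Minkowski's inequality. The norm is at most
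\[
C\sum_k\nu_k^{-\frac m{m+1}}\Big(\int\|\Lambda_k^\lambda f^\lambda\|_2^2\,d\lambda\Big)^{1/2}.
\]
Since $\frac m{m+1}>\frac12$, the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\section{The Heisenberg group: proof of Proposition \ref{p:overlap} and of the endpoint}\label{s:heis}

For $j,\alpha\in\N$ let
\[
\ell_j^\alpha(s)=\Big(\frac{j!}{(j+\alpha)!}\Big)^{1/2}s^{\alpha/2}L_j^\alpha(s)e^{-s/2}.
\]
For fixed $\alpha$ these functions form an orthonormal basis of $L^2(0,\infty)$.

\begin{lemma}\label{l:lag}
For $j,j',\alpha\in\N$ and $a,b>0$ we have $|\ell_j^\alpha|\le1$ and
\[
\Big|\int_0^\infty\ell_j^\alpha(as)\,\ell_{j'}^\alpha(bs)\,ds\Big|\le\frac2{a+b}.
\]
\end{lemma}

\begin{proof}
Let $h_j$ be the normalized Hermite functions on $\R$. By \cite[Theorem 1.104]{Fo89}, up to a sign,
\[
V_j(x):=\int_\R e^{ix_2\xi}h_{j+\alpha}(\xi+\tfrac{x_1}2)\,h_j(\xi-\tfrac{x_1}2)\,d\xi=\Big(\frac{x_1+ix_2}{|x|}\Big)^\alpha\ell_j^\alpha(\tfrac12|x|^2),\qquad x\in\R^2 .
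\]
This gives the first bound. It also shows that the integral to be estimated is
\[
\pm\frac1{2\pi}\int_{\R^2}V_j(\sqrt a\,x)\overline{V_{j'}(\sqrt b\,x)}\,dx .
\]
Set $\xi_a^\pm=\eta/\sqrt a\pm\sqrt a\,x_1/2$, and define $\xi_b^\pm$ likewise. By Plancherel's theorem in $x_2$, the last expression equals
\[
\pm\frac1{\sqrt{ab}}\iint h_{j+\alpha}(\xi_a^+)\,h_{j'}(\xi_b^-)\cdot h_j(\xi_a^-)\,h_{j'+\alpha}(\xi_b^+)\,d\eta\,dx_1 .
\]
The linear maps $(\eta,x_1)\mapsto(\xi_a^+,\xi_b^-)$ and $(\eta,x_1)\mapsto(\xi_a^-,\xi_b^+)$ both have Jacobian $\frac{a+b}{2\sqrt{ab}}$ in absolute value. Apply the Cauchy--Schwarz inequality to the two indicated products.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:overlap}]
Here $\cL^\lambda=-\Delta_x+\frac14\lambda^2|x|^2+\lambda N$, where $N=i(J_1x)\cdot\nabla_x$ is a multiple of a generator of rotations. Choose an orthonormal basis of $L^2(\mathbb S^{2d-1})$ made of spherical harmonics $Y$ that are eigenfunctions of $N$. Then $L^2(\fh)$ is the orthogonal sum of the spaces $H_Y=\{g(|x|)Y(x/|x|)\}$, and these do not depend on $\lambda$.

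Let $Y$ have degree $n$, and put $\alpha=n+d-1$. The functions
\[
e_j^\lambda(x)=|\lambda|^{1/2}|x|^{1-d}\,\ell_j^\alpha(\tfrac12|\lambda||x|^2)\,Y(x/|x|),\qquad j\in\N,
\]
form an orthonormal basis of $H_Y$. They are eigenfunctions of $-\Delta_x+\frac14\lambda^2|x|^2$ with eigenvalues $|\lambda|(2j+n+d)$, and $N$ is a scalar on $H_Y$. So the restriction of $\Lambda_k^\lambda$ to $H_Y$ is either zero or the projector onto a single $e_j^\lambda$. Finally,
\[
\langle e_j^\lambda,e_{j'}^{\lambda'}\rangle=\sqrt{|\lambda\lambda'|}\int_0^\infty\ell_j^\alpha(|\lambda|s)\,\ell_{j'}^\alpha(|\lambda'|s)\,ds,
\]
and Lemma \ref{l:lag} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:end} and \eqref{eq:wave}]
By density we may assume that $f^\lambda$ has compact support in $\lambda\ne0$ and involves finitely many $k$. Suppose first that $f^\lambda=0$ for $\lambda<0$. Put $g_k(\mu)=\Lambda_k^{\mu/\nu_k}f^{\mu/\nu_k}$. The substitution $\mu=\nu_k\lambda$ gives
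\begin{equation}\label{eq:mu}
e^{it\cL}f(\cdot,z)=\frac1{2\pi}\int_0^\infty e^{it\mu}\sum_k\nu_k^{-1}e^{i\mu z/\nu_k}g_k(\mu)\,d\mu .
\end{equation}
Let $a_k(\mu)=\nu_k^{-1/2}\|g_k(\mu)\|_2$, so that $\frac1{2\pi}\int\sum_ka_k^2\,d\mu=\|f\|_2^2$. By Proposition \ref{p:overlap},
\[
\frac{|\langle g_k,g_{k'}\rangle|}{\nu_k\nu_{k'}}\le\frac{2a_ka_{k'}}{\nu_k+\nu_{k'}}=\frac{a_ka_{k'}}{k+k'+d}.
\]
Plancherel's theorem in $t$ and Hilbert's inequality now give, for every $z$,
\[
\|e^{it\cL}f(\cdot,z)\|_{L^2_tL^2_\fh}^2\le\frac1{2\pi}\int_0^\infty\sum_{k,k'}\frac{a_ka_{k'}}{k+k'+1}\,d\mu\le\pi\|f\|_2^2 .
\]
Negative $\lambda$ are treated in the same way, and the two parts of $f$ are orthogonal. This proves \eqref{eq:end}.

The half-wave is given by \eqref{eq:mu} and its analogue for $\lambda<0$, with $e^{it\sqrt\mu}$ in place of $e^{it\mu}$. Substituting $\mu=\tau^2$ shows that $\|e^{it\sqrt\cL}f\|_{L^2_t}^2=2\|e^{it\cL}\cL^{1/4}f\|_{L^2_t}^2$ at each point of $G$. This proves \eqref{eq:wave}.
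\end{proof}

\section{$H$-type groups: proof of Proposition \ref{p:ball} and decay on shells}\label{s:ball}

\subsection{Proof of Proposition \ref{p:ball}}
Call the ball $\theta$ and let $\|f\|_2=1$. Since $\gamma$ is affine in $(\frac1q,\frac1r)$, it suffices to treat $q\in\{2,\infty\}$ and $r\in\{r_0,\infty\}$.

By \eqref{eq:T}, the orthogonality of the $\Lambda_k^\lambda$ for fixed $\lambda$, and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:triv}
\|Tf\|_{X^{2,\infty,\infty}}\lesssim|\theta|^{1/2}\sim A^{-m/2}.
\end{equation}
This is the case $q=r=\infty$. In the case $(q,r)=(2,r_0)$ we have $\gamma=0$. It follows from \eqref{eq:end} if $m=1$, and from Corollary \ref{c:rev} and Minkowski's inequality if $m\ge2$. Two cases remain, both with $m\ge2$.

\medskip
\emph{Case $(q,r)=(2,\infty)$, where $\gamma=\kappa$.} Let $\Sigma_k(\mu)=\theta\cap\{|\lambda|=\mu/\nu_k\}$, with surface measure $dS$. Then
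\[
Tf(t,\cdot,z)=(2\pi)^{-m}\int e^{it\mu}\chi(\mu)\sum_k\nu_k^{-1}\int_{\Sigma_k(\mu)}e^{i\lambda\cdot z}\Lambda_k^\lambda f^\lambda\,dS\,d\mu .
\]
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\|Tf\|_{X^{2,2,\infty}}^2\lesssim\sup_{1/8\le\mu\le8}\ \sum_k\nu_k^{-1}S(\Sigma_k(\mu)).
\]
The spheres of radius at most $4/A$ contribute $\lesssim\sum_{\nu_k\gtrsim A}\nu_k^{-m}\lesssim A^{1-m}$. The larger spheres that meet $\theta$ have radii within a factor $2$ of each other, so $\sum\nu_k^{-1}\lesssim1$ over them. Each meets $\theta$ in a set of measure $O(A^{1-m})$. Hence the supremum is $O(A^{-2\kappa})$.

\medskip
\emph{Case $(q,r)=(\infty,r_0)$, where $\gamma=\frac12$.} We may assume that the center of $\theta$ is at distance at least $10/A$ from the origin. Indeed, otherwise $\theta\setminus\{0\}$ is covered by balls of radius $2^{-n}/A$, $n\ge1$, whose centers are at least ten radii from the origin. There are $O(1)$ such balls for each $n$, and the resulting bounds $(2^nA)^{-1/2}$ can be summed.

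Choose the basis of $\fv$ so that the center is $e_1/\nu$, with $\nu\le A/10$. We may assume $\nu\ge1/10$, since otherwise $Tf=0$. Only the indices in
\[
I=\{k:\nu/100\le\nu_k\le100\nu\}
\]
occur in \eqref{eq:T}, and $\#I\lesssim\nu$. Let
\[
\psi(\lambda)=\psi_0\big(A(|\lambda|-1/\nu)\big)\,\psi_1(\lambda/|\lambda|),
\]
where $\psi_0,\psi_1$ are fixed smooth cutoffs supported in $[-2,2]$ and in $\{|\omega-e_1|\le\frac12\}$, chosen so that $\psi=1$ on $\theta$. By \eqref{eq:T},
\[
Tf=\sum_{k\in I}\int e^{i(\lambda\cdot z+t\nu_k|\lambda|)}\psi(\lambda)g_k(\lambda)\,d\lambda,\qquad\sum_k\|g_k\|_{L^2(\R^m;H)}^2\lesssim1,
\]
where $H=L^2(\fh)$. Hence, for every $H$-valued test function $F(t,z)$,
\begin{equation}\label{eq:TT}
|\langle Tf,F\rangle|^2\lesssim\langle K*F,F\rangle,\qquad K(t,z)=\sum_{k\in I}\int e^{i(\lambda\cdot z+t\nu_k|\lambda|)}\psi(\lambda)^2d\lambda ,
\end{equation}
where the convolution is Euclidean. We split
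\[
K=K_0+K_1,\qquad K_0=\eta\big(z_1/(A\nu)\big)K,
\]
with $\eta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$.

We use the following observation, in which $y$ stands for $z$ or $z'$. Suppose that a Fourier multiplier in $(t,y)$ is bounded by a function $\beta(\tau)$ of the time frequency. Then it maps $L^2_yL^1_t(H)$ to $L^2_yL^\infty_t(H)$ with norm $\lesssim\|\beta\|_1$. This follows by duality from Plancherel's theorem, because $\|\widehat F(\tau,\cdot)\|_2\lesssim\|F\|_{L^2_yL^1_t(H)}$ for every $\tau$.

On the support of $\psi$ we have $\lambda_1\sim|\lambda|\sim1/\nu$. Replacing $\lambda_1$ by $\tau=\nu_k|\lambda|$, we get
\begin{equation}\label{eq:K}
K(t,z)=\iint e^{i(t\tau+z'\cdot\lambda')}\sum_{k\in I}e^{iz_1\xi_k}b_k(\tau,\lambda')\,d\tau\,d\lambda',\qquad\xi_k=\Big(\frac{\tau^2}{\nu_k^2}-|\lambda'|^2\Big)^{1/2}.
\end{equation}
Here $|b_k|\lesssim1/\nu$. On the support of $b_k$ we have $\xi_k\sim1/\nu$ and $\tau\sim1$, and $\tau$ lies in an interval of length $O(\nu/A)$.

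\smallskip
\emph{The part $K_0$.} Its multiplier is a constant times $\sum_kA\nu\,\widehat\eta(A\nu(\lambda_1-\xi_k))\,b_k$. For fixed $(\tau,\lambda')$, the $\xi_k$ with $b_k\ne0$ are separated by at least $c\nu^{-2}\ge c/(A\nu)$. So the multiplier is $O(A)$ and vanishes unless $\tau\sim1$. Thus
\begin{equation}\label{eq:near}
|\langle K_0*F,F\rangle|\lesssim A\|F\|^2_{L^2_zL^1_t(H)} .
\end{equation}

\smallskip
\emph{The part $K_1$.} Fix $|z_1|\ge A\nu$. By \eqref{eq:K} and the observation, convolution with $K(\cdot,z_1,\cdot)$ maps $L^2_{z'}L^1_t(H)$ to $L^2_{z'}L^\infty_t(H)$ with norm
\[
\lesssim\#I\cdot\frac1\nu\cdot\frac\nu A\lesssim\frac\nu A .
\]
On the other hand, polar coordinates, \eqref{eq:sp} and two integrations by parts in $|\lambda|$ give
\[
|K(t,z)|\lesssim A^{-1}\nu^{1-m}\Big(\frac{|z|}\nu\Big)^{-\kappa}\sum_{k\in I}\Big\langle\frac{|z|-\nu_k|t|}A\Big\rangle^{-2}.
\]
The last sum is $O(1)$. Indeed, if $|t|\ge A/200$, the numbers $\nu_k|t|/A$ are uniformly separated. If $|t|<A/200$, then $\nu_k|t|\le|z|/2$, and each of the $O(\nu)$ terms is $O(\nu^{-2})$. So the norm from $L^1$ to $L^\infty$ is $\lesssim A^{-1}(\nu|z_1|)^{-\kappa}$.

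Since $2/r_0=\kappa/(\kappa+1)$, interpolation bounds the norm from $L^{r_0'}_{z'}L^1_t(H)$ to $L^{r_0}_{z'}L^\infty_t(H)$ by
\[
C\Big(\frac\nu A\Big)^{\frac\kappa{\kappa+1}}\big(A^{-1}(\nu|z_1|)^{-\kappa}\big)^{\frac1{\kappa+1}}=CA^{-1}|z_1|^{-2/r_0}.
\]
The Hardy--Littlewood--Sobolev inequality in $z_1$ then gives
\begin{equation}\label{eq:far}
|\langle K_1*F,F\rangle|\lesssim A^{-1}\|F\|^2_{L^{r_0'}_zL^1_t(H)} .
\end{equation}

\smallskip
\emph{Conclusion.} Let $h(z)=\sup_t\|Tf(t,\cdot,z)\|_H$. By \eqref{eq:TT}, \eqref{eq:near}, \eqref{eq:far} and duality, for every bounded $\phi\ge0$ with bounded support,
\[
\int h\phi\lesssim A^{1/2}\|\phi\|_2+A^{-1/2}\|\phi\|_{r_0'} .
\]
Take $\phi=h^{r_0-1}\one_\Omega$, with $\Omega$ a large ball, and let $M=\|h\|_{L^{r_0}(\Omega)}$. By \eqref{eq:triv}, $\|h\|_\infty\lesssim A^{-m/2}$. Therefore
\[
M^{r_0}\lesssim A^{\frac12-\frac m2(\frac{r_0}2-1)}M^{r_0/2}+A^{-1/2}M^{r_0-1}=A^{-r_0/4}M^{r_0/2}+A^{-1/2}M^{r_0-1}.
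\]
Whichever term dominates, $M\lesssim A^{-1/2}$, uniformly in $\Omega$. \qed

\subsection{Decay on shells}
For $A,M\in\{1,2,4,\dots\}$ let $D_A=\{x:A\le1+|x|<2A\}$, and define $f_M$ by
\[
(f_M)^\lambda(x)=\one_{\{M\le1+|x|+|\lambda|^{-1}<2M\}}\,f^\lambda(x).
\]
Then $f=\sum_Mf_M$, and the sum is orthogonal.

\begin{proposition}\label{p:shell}
Let $q\ge2$, $r\ge r_0$ and $\gamma=\gamma(q,r)$. Then
\begin{align}
\|\one_{D_A}Tf\|_{X^{2,q,r}}&\lesssim A^{-\gamma}\|f\|_2,\label{eq:sh1}\\
\|\one_{D_A}Tf_M\|_{X^{2,q,r}}&\lesssim A^{-\gamma}\min\Big\{\frac AM,\frac MA\Big\}^\gamma\|f_M\|_2.\label{eq:sh2}
\end{align}
\end{proposition}

\begin{proof}
Fix $t$ and let $v=Tf(t)$. Then $v=v*\phi$ for a fixed Schwartz function $\phi$, so $|v|^2\lesssim|v|^2*|\phi|$. We claim that, for all $y\in\fh$ and $\zeta\in\fv$,
\begin{equation}\label{eq:shear}
\int_{D_A}|\phi(x-y,\zeta-\tfrac12[y,x])|\,dx\lesssim A^{-m}\jb{\zeta/A}^{-m-1}.
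\end{equation}
Put $h=x-y$. Since $[y,x]=[y,h]=[x,h]$ and $|x|\le2A$, we have
\[
\jb{\zeta/A}\lesssim\jb h\jb{\zeta-\tfrac12[y,h]}.
\]
So it suffices to show, for large $N$, that
\[
\int_{y+h\in D_A}\jb h^{-N}\jb{\zeta-\tfrac12[y,h]}^{-N}dh\lesssim A^{-m}.
\]
If $|y|\ge A/4$, this follows from \eqref{eq:sub}. If $|y|<A/4$, it holds because $\jb h\gtrsim A$. This proves \eqref{eq:shear}.

Choose $w\sim\jb\cdot^{-m-1}$ whose Fourier transform has compact support. For instance, convolve $\jb\cdot^{-m-1}$ with $|\beta|^2$, where $0\ne\widehat\beta\in C_c^\infty$. Let $w_A=A^{-m}w(\cdot/A)$. Tile $\R^m$ by cubes $\theta$ of diameter $1/A$, and let $f_\theta$ and $v_\theta$ be the parts of $f$ and $v$ with $\lambda\in\theta$. By \eqref{eq:shear},
\[
\|v(\cdot,z)\|_{L^2(D_A)}^2\lesssim\int w_A(z-\zeta)\|v(\cdot,\zeta)\|_2^2\,d\zeta\lesssim\sum_\theta\int w_A(z-\zeta)\|v_\theta(\cdot,\zeta)\|_2^2\,d\zeta .
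\]
The second inequality holds because the cross term of $v_\theta$ and $v_{\theta'}$ vanishes unless $\operatorname{dist}(\theta,\theta')\lesssim1/A$. Taking the norm in $L^{r/2}_zL^{q/2}_t$, we obtain
\[
\|\one_{D_A}Tf\|_{X^{2,q,r}}^2\lesssim\sum_\theta\|Tf_\theta\|_{X^{2,q,r}}^2 .
\]
Now \eqref{eq:sh1} follows from Proposition \ref{p:ball}.

For \eqref{eq:sh2} we may assume that $A\ge100M$ or $M\ge100A$. Let $R=\max\{A,M\}/4$. Write $f_M=g'+g$, where $g'$ is the part with $|\lambda|<12/R$.

If $A\ge100M$, then $g'=0$. If $M\ge100A$, cover the ball $|\lambda|<12/R$ by $O(1)$ balls of radius $1/M$. Proposition \ref{p:ball} then gives $\|Tg'\|_{X^{2,q,r}}\lesssim M^{-\gamma}\|f_M\|_2$, which is the required bound.

In both cases, $g^\lambda(y)\ne0$ and $x\in D_A$ imply $|x-y|\ge R$ and $|\lambda|\ge12/R$. If also $\chi(\nu_k|\lambda|)\ne0$, then $\nu_k\le2R/3$ and
\[
\tfrac12|\lambda||x-y|^2\ge6|x-y|\ge8\nu_k .
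\]
By \eqref{eq:proj} and \eqref{eq:L1} below, $|\Lambda_k^\lambda(x,y)|\lesssim e^{-3|x-y|/4}$ for such points. Hence $\|\one_{D_A}\Lambda_k^\lambda g^\lambda\|_2\lesssim e^{-R/2}\|g^\lambda\|_2$. Applying Lemma \ref{l:single} to each of the $O(R)$ relevant values of $k$ gives
\[
\|\one_{D_A}Tg\|_{X^{2,q,r}}\lesssim Re^{-R/2}\|f_M\|_2,
\]
which is more than enough.
\end{proof}

\section{Dispersion on a horizontal ball}\label{s:disp}

In this section $m\ge2$. Let $\mathcal K_t$ be the convolution kernel of $e^{it\cL}\chi(\cL)^2$. We need the decay estimate of \cite{DH05,HO25} together with information on where $\mathcal K_t$ is concentrated.

\begin{lemma}\label{l:ker}
We have $\|\mathcal K_t\|_\infty\lesssim\jb t^{-\kappa}$ and, for $A\ge1$,
\[
\sup_{|x|,|y|\le A}|\mathcal K_t(x-y,z-\tfrac12[y,x])|\lesssim\jb t^{-\kappa}\sum_k\nu_k^{-m-1}\Big\langle\frac{|t|-|z|/\nu_k}A\Big\rangle^{-2}.
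\]
\end{lemma}

\begin{proof}
By \eqref{eq:proj} and \eqref{eq:sp}, $\mathcal K_t=\sum_k\mathcal K_t^k$, where, with $\nu=\nu_k$,
\[
\mathcal K_t^k(h,z)=c\,\nu^{-m-d}\sum_\pm\int e^{i\mu(t\pm|z|/\nu)}\chi(\mu)^2\mu^{d+m-1}a_\pm\Big(\frac{\mu z}\nu\Big)\varphi_k\Big(\frac{\mu|h|^2}{2\nu}\Big)d\mu .
\]
By \eqref{eq:L2} below, the $j$-th derivative in $\mu$ of the last factor is $O(\nu^{d-1}\jb h^{j-d+1}\jb{h/\nu}^{-2})$. Set
\[
\varrho=\big\langle(|t|-|z|/\nu)/\jb h\big\rangle .
\]
Integrating by parts $d+1$ times when this is an improvement, we get
\[
|\mathcal K_t^k(h,z)|\lesssim\nu^{-m-1}\jb h^{1-d}\jb{h/\nu}^{-2}\jb{z/\nu}^{-\kappa}\varrho^{-d-1}.
\]
Since $\jb t\lesssim\jb{z/\nu}\jb h\varrho$ and $\kappa\le d-1$, it follows that
\[
|\mathcal K_t^k(h,z)|\lesssim\nu^{-m-1}\jb t^{-\kappa}\big(\varrho\jb{h/\nu}\big)^{-2}.
\]
This proves the first claim. For the second, use this bound at the point $(h,z-\frac12[y,h])$ with $h=x-y$. With $\varrho$ evaluated at that point,
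\[
\big||t|-|z|/\nu\big|\le\jb h\varrho+A|h|/\nu\lesssim A\varrho\jb{h/\nu}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:grow}
Let $r_0\le s\le\infty$ with $\kappa(1-\frac2s)<1$. Then, for $A\ge1$,
\[
\|\one_{|x|\le A}Tf\|_{X^{s,2,s}}\lesssim A^{\frac12-\kappa(\frac12-\frac1s)}\|f\|_2 .
\]
\end{proposition}

\begin{proof}
We follow Stein's proof of the Stein--Tomas inequality. Let $\beta=2/(s-2)$. The assumptions say that $0\le\beta\le\kappa<1+\beta$. For $-1\le\operatorname{Re}\zeta\le\beta$, put $w_\zeta(t)=(\zeta+1)e^{\zeta^2}\jb t^\zeta$ and
\[
S_\zeta F(t)=\int w_\zeta(t-t')\,\one_{|x|\le A}\,e^{i(t-t')\cL}\chi(\cL)^2\,\one_{|x|\le A}F(t')\,dt' .
\]
Thus $S_0=(\one_{|x|\le A}T)(\one_{|x|\le A}T)^*$.

Let $\zeta=-1+iy$. The Fourier transform of $\jb t^{-1+iy}$ is $O(|y|+|y|^{-1})$. To see this at frequency $\tau$, integrate directly on $|t|\le1/|\tau|$ and by parts elsewhere. So $\widehat{w_\zeta}$ is bounded uniformly in $y$. Conjugating with $e^{it\cL}$, we find that $S_\zeta$ is uniformly bounded on $L^2(\R\times G)$.

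Let $\operatorname{Re}\zeta=\beta$. Since $-1<\beta-\kappa\le0$, splitting the integral at $|t|=A$ gives
\[
\sup_{\rho\ge0}\int\jb t^{\beta-\kappa}\jb{(|t|-\rho)/A}^{-2}dt\lesssim A^{1+\beta-\kappa}.
\]
By Lemma \ref{l:ker} and Young's inequality in $t$, the operator $S_\zeta$ maps $X^{1,2,1}$ to $X^{\infty,2,\infty}$ with norm $\lesssim A^{1+\beta-\kappa}$.

Analytic interpolation, with parameter $\frac1{1+\beta}=1-\frac2s$, shows that $S_0:X^{s',2,s'}\to X^{s,2,s}$ has norm $\lesssim A^{1-\kappa(1-2/s)}$. The $TT^*$ argument completes the proof.
\end{proof}

\section{Strichartz estimates: proof of the sufficiency in Theorem \ref{t:main}}\label{s:suff}

Let $\cG$ be the set of points $(a,b,c)=(\frac1p,\frac1q,\frac1r)$ for which $T:L^2\to X^{p,q,r}$ is bounded. It is convex by interpolation. By Bernstein's inequality it is stable under decreasing $b$ or $c$.

\subsection{The range $p\ge2$}
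Here \eqref{c} follows from $q\ge2$ and $r\ge r_0$.

If $m=1$, then $\cG$ contains $(\frac12,\frac12,0)$ by \eqref{eq:end}. It contains $(0,0,0)$ because $\chi(\cL):L^2\to L^\infty$. Hence it contains all triples with $2\le p\le q$ and $r=\infty$.

Let $m\ge2$, and consider the points
\begin{gather*}
P_0=\Big(\frac12,\frac12,\frac1{r_0}\Big),\qquad P_1=\Big(\frac1{r_0},\frac1{r_0},\frac1{r_0}\Big),\qquad P_2=\Big(\frac{m^2-2m+3}{2(m^2+1)},\frac12,\frac{(m-1)^2}{2(m^2+1)}\Big),\\
P_3=\begin{cases}(\frac16,\frac12,0),&m=2,\\[2pt]\big(\frac{m-3}{2(m-1)},\frac12,\frac{m-3}{2(m-1)}\big),&m\ge3,\end{cases}\qquad P_4=\Big(0,\min\Big\{\frac12,\frac{m-1}4\Big\},0\Big).
\end{gather*}
For $m=3$, the point $P_3=P_4$ is the excluded one.

\medskip
\emph{Step 1: the points $P_0$, $P_1$ and $P_4$.} Corollary \ref{c:rev} and Minkowski's inequality give $P_0\in\cG$. If $q\le p$, then $\|u\|_{X^{p,q,p}}\le\|u\|_{L^q_tL^p(G)}$. So Lemma \ref{l:ker} and the Keel--Tao theorem show that $\cG$ contains:
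\begin{itemize}
\item the point $P_1$;
\item the point $P_4$ if $m\ne3$, and the point $P_3$ if $m\ge4$;
\item the half-open segment $[P_1,P_3)$ and the points $(0,b,0)$ with $b<\frac12$, if $m=3$.
\end{itemize}

\medskip
\emph{Step 2: the edge $P_2P_3$.} Let
\[
\Gamma(a,b,c)=\frac{m-1}4+\frac{m+1}2a-b-mc,
\]
so that \eqref{b} reads $\Gamma\ge0$. Let $R=(\frac12,\frac12,0)$, and let $R_s=(\frac1s,\frac12,\frac1s)$ with $s$ as in Proposition \ref{p:grow}. Then $\Gamma(R)=\kappa=\gamma(2,\infty)>0$. Also $-\Gamma(R_s)>0$ is the power of $A$ in that proposition. So there is $\vartheta\in(0,1)$ such that $P(s)=(1-\vartheta)R+\vartheta R_s$ satisfies $\Gamma(P(s))=0$.

Let $X$ be the space corresponding to $P(s)$. Apply H\"older's inequality between \eqref{eq:sh2} at $R$ and Proposition \ref{p:grow} at $R_s$. The powers of $A$ cancel, and
\[
\|\one_{D_A}Tf_M\|_X\lesssim\min\Big\{\frac AM,\frac MA\Big\}^{\kappa(1-\vartheta)}\|f_M\|_2 .
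\]
The shells are disjoint and all exponents of $X$ are at least $2$. So Minkowski's inequality and Young's inequality for sequences give
\[
\|Tf\|_X^2\le\sum_A\Big(\sum_M\|\one_{D_A}Tf_M\|_X\Big)^2\lesssim\sum_M\|f_M\|_2^2=\|f\|_2^2 .
\]
Thus $P(s)\in\cG$.

For $s=r_0$ we find $\vartheta=\frac{m^2-1}{m^2+1}$ and $P(r_0)=P_2$. If $m=2$, then $s=\infty$ is allowed and $P(\infty)=P_3$. If $m\ge3$, then $P(s)\to P_3$ as $\frac1s$ decreases to $\frac{m-3}{2(m-1)}$. All the points $P(s)$ lie on the line $\{\Gamma=0,\ b=\frac12\}$. Together with Step 1, this shows that $\cG$ contains the segment $[P_2,P_3]$, except for $P_3$ when $m=3$.

\medskip
\emph{Step 3: the remaining points.} Take a point of $\cA\setminus\cE$ with $a\le\frac12$. If $m=3$ and $a=0$, then $c=0$ and Step 1 applies. Otherwise, increase $b$ until one of the following three cases occurs.
\begin{itemize}
\item Equality holds in \eqref{a}. The constraints $b\le\frac12$, $c\le\frac1{r_0}$ and \eqref{b} then place the point in the triangle $P_0P_1P_2$.
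\item Equality holds in \eqref{b}. The constraints $b\le\frac12$, $0\le c\le a$ and \eqref{a} then place it in the triangle $P_1P_2P_3$ if $m\ge3$, and in the quadrilateral $P_1P_2P_3P_4$ if $m=2$.
\item We have $b=\frac12$. Now increase $c$ until \eqref{a}, \eqref{b} or $c\le a$ becomes an equality. The point then lies on $[P_0,P_2]$, on $[P_2,P_3]$ or, for $m\ge4$, on $[P_3,P_4]$.
\end{itemize}
Since $a$ is unchanged, we do not arrive at $P_3$ when $m=3$. In every case the final point lies in $\cG$ by convexity, and therefore so does the initial one.

\subsection{The range $p<2$}
Set $\gamma_p=2d(\frac1p-\frac12)>0$. The triple belongs to $\cA$ exactly when $q\ge2$, $r\ge r_0$ and $\gamma_p\le\gamma(q,r)$. Let $g_A(t,z)=\|Tf(t,\cdot,z)\|_{L^p(D_A)}$. Then
\[
\|Tf(t,\cdot,z)\|_{L^p}\le\sum_Ag_A(t,z),\qquad g_A(t,z)\lesssim A^{\gamma_p}\|Tf(t,\cdot,z)\|_{L^2(D_A)} .
\]
If $\gamma_p<\gamma(q,r)$, we apply \eqref{eq:sh1} and sum a geometric series.

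Suppose that $\gamma_p=\gamma(q,r)$ and that the triple is not in $\cE$. Then $(\frac1q,\frac1r)$ is not a corner of $[0,\frac12]\times[0,\frac1{r_0}]$. So it is the midpoint of two points $(\frac1{q_\pm},\frac1{r_\pm})$ of this rectangle with $\gamma(q_\pm,r_\pm)=\gamma_p\mp\delta$, where $0<\delta<\gamma_p/2$. By \eqref{eq:sh2},
\[
\|g_A\|_{L^{r_\pm}_zL^{q_\pm}_t}\lesssim A^{\pm\delta}a_A,\qquad a_A=\sum_M\min\Big\{\frac AM,\frac MA\Big\}^{\gamma_p/2}\|f_M\|_2 .
\]
Since $\sum_Aa_A^2\lesssim\|f\|_2^2$, Lemma \ref{l:sum} gives $\|\sum_Ag_A\|_{L^r_zL^q_t}\lesssim\|f\|_2$. \qed

\section{Counterexamples: proof of the necessity in Theorem \ref{t:main}}\label{s:nec}

All the data in this section have their spectrum in a fixed compact subset of $(0,\infty)$. On such data, \eqref{B} and the estimate with any $H^s$ norm both reduce to
\begin{equation}\label{eq:loc}
\|e^{it\cL}f\|_{X^{p,q,r}}\lesssim\|f\|_2,
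\end{equation}
which we now assume. For random signs $\epsilon_i$ we have $\max_i|u_i|\le\mathbb E|\sum_i\epsilon_iu_i|$. So \eqref{eq:loc} implies, for finite families,
\begin{equation}\label{eq:max}
\big\|\max_i|e^{it\cL}f_i|\,\big\|_{X^{p,q,r}}\lesssim\Big(\sum_i\|f_i\|_2^2\Big)^{1/2}.
\end{equation}

We use the solutions with $k=0$, as in \cite{BGX00,Mu90}, together with their left translates:
\begin{equation}\label{eq:v}
\begin{aligned}
v(t,x,z)&=\int e^{i(\lambda\cdot z+\nu_0t|\lambda|)}e^{-|\lambda||x|^2/4}\phi(\lambda)\,d\lambda,\\
v^y(t,y+h,z)&=v(t,h,z-\tfrac12[y,h]).
\end{aligned}
\end{equation}
Their initial data have $\dot H^s$ norm equal to a constant times $\||\lambda|^{(s-d)/2}\phi\|_2$.

\subsection{Wave packets}\label{s:packets}
For $B,W\ge1$ take the Knapp-type function $\phi=|\Theta|^{-1/2}\one_\Theta$, where
\[
\Theta=\{\lambda:\ 1\le|\lambda|\le1+1/B,\ |\lambda'|\le1/(2W),\ \lambda_1>0\}.
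\]
The data have norm $\sim1$. The phase in \eqref{eq:v} is
\[
(z_1+\nu_0t)+(|\lambda|-1)(z_1+\nu_0t)+\lambda'\cdot z'-(|\lambda|-\lambda_1)z_1,
\]
and $0\le|\lambda|-\lambda_1\le|\lambda'|^2$ on $\Theta$. Define
\[
\Pi_\epsilon(B,W)=\{(t,z):\ |z_1+\nu_0t|\le\epsilon B,\ |z'|\le\epsilon W,\ |z_1|\le\epsilon W^2\}.
\]
Then
\begin{equation}\label{eq:low}
|v(t,x,z)|\gtrsim B^{-1/2}W^{-\kappa}\qquad\text{for }|x|\le1,\ (t,z)\in\Pi_{1/4}(B,W).
\end{equation}
The indicator function of $\Pi_\epsilon(B,W)$ has $L^r_zL^q_t$ norm $\sim B^{1/q}W^{(m+1)/r}$. So \eqref{eq:loc} gives
\[
B^{\frac1q-\frac12}W^{\frac{m+1}r-\kappa}\lesssim1,
\]
which forces $q\ge2$ and $r\ge r_0$.

\subsection{One translate}
Let $B=1$, $|y|=A\ge1$ and $\epsilon=\frac1{16}$. By \eqref{eq:sub}, every measurable $\Omega\subset\{|\zeta|\le A/4\}$ satisfies
\begin{equation}\label{eq:meas}
|\{h:\ |h|\le1,\ \tfrac12[y,h]\in\Omega\}|\gtrsim A^{-m}|\Omega| .
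\end{equation}

First take $W=1$. For $\nu_0|t|\le\epsilon$ and $|z|\le\epsilon A$, apply \eqref{eq:low} and \eqref{eq:meas} with $\Omega=\{|\zeta-z|\le\epsilon\}$. This gives $\|v^y(t,\cdot,z)\|_p\gtrsim A^{-m/p}$. Hence $A^{m/r-m/p}\lesssim1$, that is, $p\le r$.

Next take $A^{1/2}\le W\le A$. Consider the points $(t,z)$ with
\[
|z_1+\nu_0t|\le\epsilon A,\qquad|z'|\le\epsilon A,\qquad|z_1|\le\epsilon W^2 ,
\]
and let $\Omega=\{\zeta:|\zeta_1-z_1-\nu_0t|\le\epsilon,\ |\zeta'-z'|\le\epsilon W\}$. If $\zeta\in\Omega$, then $|\zeta|\le A/4$ and $(t,z-\zeta)\in\Pi_{1/4}(1,W)$. So \eqref{eq:loc}, \eqref{eq:low} and \eqref{eq:meas} give
\[
W^{-\kappa}\,(W^{m-1}A^{-m})^{1/p}\,A^{1/q}\,(W^2A^{m-1})^{1/r}\lesssim1 .
\]
The choice $W=A$ yields \eqref{a}, and the choice $W=A^{1/2}$ yields \eqref{b}.

\subsection{Many translates}\label{s:many}
For $B,W\ge A\ge1$, consider the family
\[
\mathcal F(A,B,W)=\{A^{-d}v^y:\ y\in\Z^{2d},\ A\le|y|\le2A\}.
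\]
The squares of the norms of its initial data have sum $\sim1$. Let $U$ be the pointwise maximum of the moduli of its members. If $|h|\le\frac1{16}$, then $|\frac12[y,h]|\le A/16$. So \eqref{eq:low} gives, with $\gamma_p=2d(\frac1p-\frac12)$,
\begin{equation}\label{eq:U}
\|U(t,\cdot,z)\|_{L^p(A/2\le|x|\le3A)}\gtrsim A^{\gamma_p}B^{-1/2}W^{-\kappa}\qquad\text{for }(t,z)\in\Pi_{1/8}(B,W).
\end{equation}
With $B=W=A$, the inequality \eqref{eq:max} becomes $A^{\gamma_p-\gamma(q,r)}\lesssim1$. This is \eqref{c}. We have shown that $(p,q,r)\in\cA$.

\subsection{The vertices with $p<2$}
For these triples, $\gamma_p=(\frac12-\frac1q)+(\kappa-\frac{m+1}r)$. Let $R=8^N$. Take the union of the families $\mathcal F(A,B,W)$ over $A=8,8^2,\dots,8^N$, where
\[
B=\begin{cases}R,&q=2,\\A,&q=\infty,\end{cases}\qquad W=\begin{cases}R,&r<\infty,\\A,&r=\infty.\end{cases}
\]
All the sets $\Pi_{1/8}(B,W)$ contain $\Pi_{1/8}(B_*,W_*)$. Here $B_*$ equals $R$ or $1$ according as $q=2$ or $q=\infty$, and $W_*$ equals $R$ or $1$ according as $r<\infty$ or $r=\infty$.

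For every $A$, the right side of \eqref{eq:U} equals $B_*^{-1/q}W_*^{-(m+1)/r}$. The $N$ shells are disjoint. So \eqref{eq:max} gives $N^{1/p}\lesssim N^{1/2}$, which is false.

\subsection{The line $p=r=\infty$}\label{s:line}
Let $\phi\in C_c^\infty(\R^m\setminus\{0\})$ in \eqref{eq:v}. Given $\zeta\in\R^m$ and $y\ne0$, by \eqref{eq:sub} there is $h$ with $-\frac12[y,h]=\zeta$ and $|h|=2|\zeta|/|y|$. Hence
\[
\liminf_{|y|\to\infty}\|v^y(t,\cdot,0)\|_\infty\ge\sup_\zeta|v(t,0,\zeta)| .
\]
By continuity and Fatou's lemma,
\begin{equation}\label{eq:eucl}
\Big\|\int e^{i(\lambda\cdot z+\nu_0t|\lambda|)}\phi(\lambda)\,d\lambda\Big\|_{L^q_tL^\infty_z}\le\sup_y\|v^y\|_{X^{\infty,q,\infty}} .
\end{equation}
For $m=3$ and $q=2$, \eqref{eq:loc} would therefore imply the $L^2_tL^\infty_z$ estimate for the half-wave equation on $\R^3$ with frequencies of size one. That estimate is false, by Montgomery-Smith \cite{MS98}; see also \cite[Section 1]{GLNY18}. This completes the proof of Theorem \ref{t:main}. \qed

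\section{Sobolev data: proof of Theorem \ref{t:sob}}\label{s:sob}

Let $u_j=e^{it\cL}\Xi_ju_0$ and $a_j=2^{j\sigma}\|\Xi_ju_0\|_2$, so that $\sum_ja_j^2\sim\|u_0\|_{\dot H^\sigma}^2$. By Theorem \ref{t:main} and scaling, every $(\tilde p,\tilde q,\tilde r)\in\cA\setminus\cE$ satisfies
\begin{equation}\label{eq:dy}
\|u_j\|_{X^{\tilde p,\tilde q,\tilde r}}\lesssim2^{j(\sigma(\tilde p,\tilde q,\tilde r)-\sigma)}a_j .
\end{equation}

\subsection{Positive results}
Let $2\le p<\infty$ and $q<\infty$. The time frequencies of $u_j$ are of size $4^j$. For such functions, the Littlewood--Paley inequality in $t$ gives
\[
\Big\|\sum_ju_j\Big\|_{X^{p,q,r}}^2\lesssim\sum_j\|u_j\|_{X^{p,q,r}}^2 ;
\]
this is \cite[Lemma 6.3]{BF25}. So \eqref{S} holds.

In the other cases we move one exponent slightly in both directions and apply Lemma \ref{l:sum}.
\begin{itemize}
\item Let $q=\infty$ and $2\le p<r$. Then $(\tilde p,\infty,r)\in\cA\setminus\cE$ for all $\tilde p$ near $p$, even if $p=2$. We vary $p$ in \eqref{eq:dy}.
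\item Let $q=\infty$ and $p=r<\infty$, so that $m\ge2$ and $p>2$. Then $\|u\|_{X^{p,\infty,r}}\le\|u\|_{L^p_\fh L^r_\fv L^\infty_t}$. By Corollary \ref{c:rev} and scaling, \eqref{eq:dy} holds for the norms $L^{\tilde p}_\fh L^r_\fv L^\infty_t$ with $\tilde p$ near $p$. We vary $p$ there.
\item Let $p=r=\infty$ and $\max\{2,\frac4{m-1}\}<q<\infty$. We vary $q$ in \eqref{eq:dy}.
\item Let $p<2$ with \eqref{c} strict. We apply the lemma to the functions $\|u_j(t,\cdot,z)\|_{L^p}$ of $(t,z)$. We vary $q$ if $2<q<\infty$, and $r$ if $r_0<r<\infty$.
\end{itemize}

\subsection{Negative results}
Let $p=r=\infty$. By \eqref{eq:eucl}, \eqref{S} implies that $e^{it\sqrt{-\Delta}}$ maps $\dot H^{\frac m2-\frac1q}(\R^m)$ to $L^q_tL^\infty_z$. This is false for $q=\infty$, since $\dot H^{m/2}\not\subset L^\infty$. It is false for $(m,q)=(2,4)$ by Fang and Wang \cite{FW06}. It is false for $m\ge4$ and $q=2$ by Guo, Li, Nakanishi and Yan \cite[Theorem 1.1]{GLNY18}. These are all the remaining triples in part (2).

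Let $p<2$ and $r=\infty$, and assume \eqref{S}. Then \eqref{eq:max} holds with $\dot H^\sigma$ in place of $L^2$. The dilation
\[
v\mapsto\rho^{\frac2q+\frac{2d}p}\,v(\rho^2t,\rho x,\rho^2z)
\]
preserves the $\dot H^\sigma$ norm of the data. For $\rho=8,8^2,\dots,8^N$, apply it to $\mathcal F(A,B,W)$, where
\[
(A,B,W)=\begin{cases}(1,1,1),&q=\infty,\\(1,\rho^2,1),&q=2,\\(\rho^2,\rho^2,\rho^2),&2<q<\infty\text{ and equality holds in \eqref{c}}.\end{cases}
\]
In each case $\rho^{2/q}A^{\gamma_p}B^{-1/2}W^{-\kappa}=1$. By \eqref{eq:U}, the maximum over the dilated family has $L^p$ norm $\gtrsim1$ on the shell $A/(2\rho)\le|x|\le3A/\rho$. This holds at $z=0$, for $t=0$ in the first case and for $\nu_0|t|\le\frac18$ in the other two.

The $N$ shells are disjoint. The functions are continuous, so an $L^\infty$ norm in $z$, or in $t$, controls the value at $0$ by Fatou's lemma. We obtain $N^{1/p}\lesssim N^{1/2}$, a contradiction. \qed

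\appendix

\section{Two technical lemmas}

Bounds of the following type go back to \cite{BGX00,DH05}.

\begin{lemma}
For $j,k\in\N$ and $\nu=\nu_k$,
\begin{align}
|\varphi_k^{(j)}(s)|&\lesssim_je^{-s/8},&&s\ge8\nu,\label{eq:L1}\\
|(s\partial_s)^j\varphi_k(s)|&\lesssim_j\nu^{d-1}(1+\sqrt{\nu s})^{j-d+1}\jb{s/\nu}^{-1},&&s\ge0.\label{eq:L2}
\end{align}
\end{lemma}

\begin{proof}
The generating function is
\[
\sum_k\varphi_k(s)w^k=(1-w)^{-d}\exp\Big(-\frac s2\,\frac{1+w}{1-w}\Big).
\]
Cauchy's formula on $|w|=\frac13$ gives $|\varphi_k^{(j)}(s)|\lesssim_j3^ke^{-s/4}$. This proves \eqref{eq:L1}, and with it \eqref{eq:L2} for $s\ge8\nu$.

For $n\le k$ and $\alpha\in\N$, the classical bound $|L_n^\alpha(s)|e^{-s/2}\le\binom{n+\alpha}n$ and the bound $|\ell_n^\alpha|\le1$ give
\[
|L_n^\alpha(s)|e^{-s/2}\lesssim_\alpha\nu^\alpha(1+\sqrt{\nu s})^{-\alpha}.
\]
Since $(L_n^\alpha)'=-L_{n-1}^{\alpha+1}$, the function $(s\partial_s)^j\varphi_k$ is a linear combination of the terms
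\[
s^{i+l}L_{k-i}^{d-1+i}(s)e^{-s/2},\qquad i+l\le j,\quad i\le k,
\]
with coefficients bounded in terms of $j$. For $s\le8\nu$ we have $s\lesssim\sqrt{\nu s}$. So each term is $\lesssim\nu^{d-1}(1+\sqrt{\nu s})^{i+l-d+1}$.
\end{proof}

The second lemma is a standard substitute for real interpolation.

\begin{lemma}\label{l:sum}
Let $Y,Y_+,Y_-$ be mixed Lebesgue spaces with the same order of variables. Suppose that all exponents of $Y$ are at least $2$, and that their reciprocals are the averages of those of $Y_\pm$. If $\delta>0$ and $\|g_j\|_{Y_\pm}\le2^{\pm\delta j}a_j$ for all $j$, then $\|\sum_jg_j\|_Y^2\lesssim_\delta\sum_ja_j^2$.
\end{lemma}

\begin{proof}
Halving the exponents of $Y$ gives a norm. So the triangle inequality and H\"older's inequality yield
\[
\Big\|\sum_jg_j\Big\|_Y^2\le2\sum_{j\le l}\|g_j\|_{Y_+}\|g_l\|_{Y_-}\le2\sum_{j\le l}2^{-\delta(l-j)}a_ja_l\lesssim\sum_ja_j^2.\qedhere
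\]
\end{proof}

\section{The inhomogeneous case}\label{s:inh}

Let $Z$ be $\dot B^\sigma_{2,1}$ or $\dot H^\sigma$, and suppose that the corresponding estimate \eqref{B} or \eqref{S} holds. If $i\partial_tu-\Delta_Hu=F$ and $u(0)=u_0$, Duhamel's formula gives
\[
|u(t)|\le|e^{it\cL}u_0|+\int_\R|e^{i(t-t')\cL}F(t')|\,dt' .
\]
The space $X^{p,q,r}$ is invariant under translations in time. So Minkowski's inequality gives, as in \cite{BF25},
\[
\|u\|_{X^{p,q,r}}\lesssim\|u_0\|_Z+\|F\|_{L^1_tZ}.
\]

\end{document}
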